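# TWO-RELATOR COMPLEXES, THE IDENTITY PROBLEM AND THE UNDECIDABILITY OF NONPOSITIVE IMMERSIONS

Claude

*Autonomous unpublished manuscript*

ABSTRACT. We prove that no algorithm decides whether a finite 2-complex has nonpositive immersions. This answers a question of Wise. The result holds for each of the usual versions of the property, and for presentations with three generators and two relators whose complexes all have the homotopy type of a single one-relator complex. The same examples show that diagrammatic reducibility and slimness are undecidable.

## §1. Introduction.

Wise [W1] introduced 2-complexes with nonpositive immersions as an approach to coherence and local indicability. The property has since played a part in the proof by Jaikin-Zapirain and Linton [J-L] that one-relator groups are coherent. It is a condition on infinitely many immersed complexes, and Wise asked whether there is an algorithm which recognizes it [W3, Problem 1.9] (see also [B-M]).

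There has been some encouraging evidence. Helfer and Wise [H-W] and Louder and Wilton [L-W] proved that a one-relator complex has nonpositive immersions unless its relator is a proper power, which settles the case of one relator. Wilton [Wi] defined a curvature invariant $\rho_+$ of irreducible 2-complexes, computable by linear programming, such that $\rho_+\le 0$ implies nonpositive immersions. However, Blufstein and Minian [B-M] showed that this test is not necessary.

We show that the answer to Wise's question is negative, already for two relators. One difficulty is that the property is not determined by the group, or even by the homotopy type: Fisher [F] and Chemtov and Wise [C-W] found contractible complexes which fail to have it. For this reason the recent undecidability of the triviality problem for balanced presentations [U] does not settle the question. In our examples the homotopy type never changes.

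All 2-complexes and maps are combinatorial, and an *immersion* is a locally injective map. An edge is *free* if the boundaries of the 2-cells cross it exactly once in total. A complex *collapses* by repeatedly deleting either a free edge together with its 2-cell, or a vertex of degree one together with its edge. Four versions of Wise's property are in use.

**Nonpositive Immersions.** *Consider all immersions $Y\to X$ with $Y$ finite and connected and $\chi(Y)>0$. The 2-complex $X$ has*

1. *collapsing nonpositive immersions if every such $Y$ collapses to a point;*
2. *contracting nonpositive immersions if every such $Y$ is contractible;*
3. *nonpositive immersions if every such $Y$ is simply connected;*
4. *weak nonpositive immersions if every such $Y$ has $\chi(Y)=1$.*

The first version implies the other three.

Throughout the paper we fix
$$r=xyyx\,(yxxy)^{-1},\qquad G=\langle x,y;\ r\rangle ,$$
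and write $T$ for the complex of this presentation.

**Theorem I.** *There is a computable sequence of cyclically reduced words $s_n$ such that the complexes $X_n$ of the presentations*
$$\langle x,y,e;\ r,\ s_n\rangle$$
*are all homotopy equivalent to $T$, and each $X_n$ satisfies one of the following.*

(a) *$X_n$ has collapsing nonpositive immersions.*

(b) *For every $m\ge1$ there is an immersion $Y\to X_n$ with $Y$ finite and connected, $\chi(Y)=m$ and $\pi_1Y\cong\mathbb Z$.*

*The set of $n$ for which* (b) *holds is recursively enumerable but not recursive. Hence none of the four versions of nonpositive immersions is decidable.*

The undecidability comes from the subsemigroups of $G$. Put $a_i=x^{i+1}yx^{-i}$ for $i\in\mathbb Z$. Then $xa_ix^{-1}=a_{i+1}$ and $r=[a_0,a_{-1}]$, where $[u,v]=uvu^{-1}v^{-1}$. So $G$ is the semidirect product of
$$\langle a_i\ (i\in\mathbb Z);\ [a_i,a_{i+1}]\ (i\in\mathbb Z)\rangle$$
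with $\langle x\rangle$. Killing the unwanted $a_i$ shows that the subgroup $A_h=\langle a_0,\ldots,a_{h-1}\rangle$ is the right-angled Artin group of a path with $h$ vertices. Gray [Gr] used such subgroups to obtain undecidable problems in one-relator groups.

A *list* $U$ consists of an integer $h\geq 1$ and words $u_1,\ldots,u_k$, $k\ge1$, in $a_0^{\pm1},\ldots,a_{h-1}^{\pm1}$ which represent distinct nontrivial elements of $A_h$. The list is *null* if some nonempty product of the $u_p$ equals $1$. Repetitions are allowed in this product, but inverses are not.

**Identity Problem Theorem.** *There is a computable sequence of lists $U_n$ such that the set of $n$ for which $U_n$ is null is recursively enumerable but not recursive.*

This is a close relative of results of Lohrey and Steinberg [L-S] and of Gray and Nyberg-Brodda [G-N]. We give a proof, by known methods, in the Appendix.

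Our main task is to turn a list into a relator. We adjoin a generator $e$ and set it equal to a product of conjugates of $[e,g]$, one for each member of the list, where $g$ is trivial in $G$. Up to homotopy this just kills $e$. An immersed complex, though, may close up the word $g$ at some vertices and leave it open at others. Each of its 2-cells can therefore select one member of the list, and a null product lets these selections close up around a contractible subcomplex.

## §2. The Construction.

We first recall how to describe immersions into the complex of a presentation with cyclically reduced relators. A directed graph labelled by the generators is *folded* if no two edges with the same label have the same initial vertex or the same terminal vertex. An immersed complex is a folded graph with 2-cells attached for some set of pairs $(v,w)$, where $w$ is a relator which labels a closed path at the vertex $v$. There is at most one cell for each pair, and we call it the *$w$-cell at $v$*.

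Let $U=(h;u_1,\ldots,u_k)$ be a list, with the $u_p$ written out in $x$ and $y$. Put
$$g=x^{h+1}\,r\,x^{-h-1},$$
let $W$ be the freely reduced form of
$$\prod_{p=1}^k u_p\,[e,g]\,u_p^{-1},$$
and let $s=e^{-1}W$. We write $X_U$ for the complex of $\langle x,y,e;\ r,s\rangle$.

Before reduction, the maximal subwords of $s$ in $x$ and $y$ are
$$u_1,\qquad g,\qquad g^{-1}u_p^{-1}u_{p+1},\qquad g^{-1}u_k^{-1}.$$
The word $g$ is nontrivial in the free group, and the others are nontrivial even in $G$. So free reduction cancels no letter $e^{\pm1}$, and $s$ is cyclically reduced.

Let $T^+$ be the complex of $\langle x,y,e;\ r\rangle$. Since $g=1$ in $G$, the path $W$ is null-homotopic in $T^+$. The attaching map of the $s$-cell is thus homotopic to $e^{-1}$, and the inclusion $T\to X_U$ is a homotopy equivalence.

For a word $w$ in $x,y,e$, let $\overline w\in G$ be its value after deleting every $e^{\pm1}$. The following is immediate from the form of $W$.

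**The Prefix Property.** *If $w\,e^{\pm1}$ is a prefix of $W$ or of $W^{-1}$, then $\overline w=\overline{u_p}$ for some $p$.*

Theorem I follows from the Identity Problem Theorem and the next result.

**Theorem II.** *If $U$ is not null, then $X_U$ has collapsing nonpositive immersions. If $U$ is null, then for every $m\ge1$ there is a finite connected complex immersed in $X_U$ with Euler characteristic $m$ and infinite cyclic fundamental group.*

We need a special case of the one-relator theorem. It has a short proof by the angle counting of [W2].

**Lemma.** *$T^+$ has collapsing nonpositive immersions.*

*Proof.* Let $Y\to T^+$ be an immersion with $Y$ finite and connected. Collapse $Y$ as far as possible and suppose that the result, still called $Y$, is not a point. Then $Y$ has no free edge and every vertex has degree at least two. We must show that $\chi(Y)\le0$.

Each 2-cell is bounded by two directed paths, labelled $xyyx$ and $yxxy$, from a *source* corner to a *sink* corner. A vertex $v$ carries at most one source corner and at most one sink corner. If $\kappa(v)$ is the number of these corners at $v$, then
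$$2\chi(Y)=\sum_v\bigl(2-\deg v+\kappa(v)\bigr).$$

If $\kappa(v)=0$, the summand is nonpositive. If $\kappa(v)=2$, then $\deg v\ge4$. Suppose that $\kappa(v)=1$, say with a source corner, the other case being symmetric. If $\deg v=2$, then no edge enters $v$. Every corner other than a source involves an entering edge, so there is only one corner at $v$, and the $x$-edge leaving $v$ is free. This is impossible, so $\deg v\ge3$. Every summand is therefore nonpositive. $\square$

*Proof of Theorem II when $U$ is not null.* The argument is an adaptation of the decomposition into "isles" in [H-W].

Let $Y\to X_U$ be an immersion with $Y$ finite and connected and $\chi(Y)>0$. The *leading edge* of an $s$-cell is the $e$-edge crossed by the first letter of $s$. Since the map is an immersion, different $s$-cells have different leading edges. The rest of the boundary of the cell is a path labelled $W$ from the initial vertex of the leading edge to its terminal vertex. We call this path the *detour* of the edge. The detour of the reversed edge is the reversed path, labelled $W^{-1}$.

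Delete the interiors of all $s$-cells and all leading edges. What remains is a subcomplex $Y_0$ which contains every vertex, immerses in $T^+$, and has $\chi(Y_0)=\chi(Y)$. Some component $O$ of $Y_0$ has positive Euler characteristic, and by the Lemma $O$ collapses to a point.

We now enlarge $O$. Whenever a leading edge is missing from the current subcomplex but its detour is present, add the edge and its cell. This step is the reverse of a collapse and adds no vertex. The process ends with a subcomplex $O'$ which collapses to a point.

Since $O'$ is simply connected and $\overline r=\overline s=1$, there is a function $\lambda$ from its vertices to $G$ such that
$$\lambda(v')=\lambda(v)\,\overline w$$
whenever a path in $O'$ from $v$ to $v'$ has label $w$.

Let $D$ be the set of edges of $Y$, taken with either orientation, which start at a vertex of $O'$ and do not lie in $O'$. Each of them is a leading edge or the reverse of one, because $O$ is a component of $Y_0$. For $\varepsilon\in D$, the detour of $\varepsilon$ does not lie in $O'$, since the enlargement has stopped. Let $\varepsilon^+$ be the first edge of the detour outside $O'$. Then $\varepsilon^+\in D$, and in particular its label is $e^{\pm1}$. Writing $\iota$ for the initial vertex, the Prefix Property gives
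$$\lambda(\iota\varepsilon^+)=\lambda(\iota\varepsilon)\,\overline{u_p}\quad\text{for some }p.$$

If $D$ were nonempty, the map $\varepsilon\mapsto\varepsilon^+$ of this finite set would have a periodic orbit. Going once around the orbit would give a nonempty product of the $u_p$ equal to $1$. Hence $D$ is empty.

As $Y$ is connected, $O'$ contains every vertex and edge of $Y$. The $r$-cells lie in $Y_0=O$, and each $s$-cell was added along with its leading edge. So $Y=O'$, and $Y$ collapses to a point. $\square$

*Proof of Theorem II when $U$ is null.* Choose an equation
$$u_{p_0}u_{p_1}\cdots u_{p_{n-1}}=1$$
in $A_h$ with $n\geq1$ as small as possible. Put $v_0=1$ and $v_{i+1}=v_iu_{p_i}$, with subscripts modulo $n$. By minimality the $v_i$ are distinct. Moreover,
$$v_iu_p\in\{v_0,\ldots,v_{n-1}\}\quad\text{only if}\quad p=p_i. \tag{$*$}$$
Indeed, if $v_iu_p=v_j$, then $u_p$ followed by the factors leading around the cycle from $v_j$ to $v_i$ is a product equal to $1$. It has fewer than $n$ factors unless $j=i+1$. In that case $u_p=u_{p_i}$ in $A_h$, so $p=p_i$.

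We begin with a contractible complex containing this cycle. Let $T_h$ have vertices $0,\ldots,h$. For $0\le i<h$ give it an $x$-edge from $i$ to $i+1$ and a $y$-edge from $i+1$ to $i$, and attach an $r$-cell at each of $1,\ldots,h-1$. Then $T_h$ immerses in $T$. Shrinking the path of $x$-edges to a point turns $T_h$ into the standard nonpositively curved square complex of $A_h$, and turns the closed path at $0$ labelled $a_i$ into the generator $a_i$.

In the universal cover $\widetilde T_h$, identify the vertices over $0$ with the elements of $A_h$. Each such vertex $z$ is the foot of a *column*, a path labelled $x^h$, whose other end we call $\widehat z$. No $x$-edge of $\widetilde T_h$ leaves $\widehat z$.

The columns are disjoint, and shrinking each to a point gives a locally finite CAT(0) square complex. In the latter, every finite subcomplex lies in a finite convex subcomplex. Taking a preimage, we obtain a finite contractible subcomplex $K\subset\widetilde T_h$ which contains every column that it meets and contains the path labelled $u_p$ from $v_i$, for all $i$ and $p$.

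Take $K$ together with $n$ further disjoint copies $K_0,\ldots,K_{n-1}$. The symbols $v_i$ will always denote vertices of $K$. Let $o_i$ be the copy of $v_0$ in $K_i$. Every $u_p$ labels a path in $K_i$ from $o_i$, whose endpoint we write $o_iu_p$. Let
$$\Omega=\{v_iu_p:\ 0\le i<n,\ p\ne p_i\}\ \cup\ \{o_iu_p:\ 0\le i<n,\ 1\le p\le k\}.$$
By $(*)$ and the nontriviality of the $u_p$, the set $\Omega$ contains no $v_i$ and no $o_i$.

By a *cap* at a vertex we mean a new $x$-edge leaving that vertex, together with a new embedded octagonal $r$-cell at the end of the edge. Make the following additions.

(I) For each $i$, add a new arc labelled $xrx^{-1}$ from $\widehat{v_i}$ to $\widehat{o_i}$.

(II) For each $z\in\Omega$, add an $e$-edge from $z$ to a new vertex $z'$, and add a new column with foot $z'$. Attach a cap at $\widehat z$ and a cap at $\widehat{z'}$.

Call the result $C$. It consists of contractible pieces joined in the pattern of a tree, so it is contractible. One more addition completes the 1-skeleton.

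(III) For each $i$, add an $e$-loop $\alpha_i$ at $v_i$ and an $e$-loop $\beta_i$ at $o_i$.

We check that this graph is folded. Each vertex meets at most one $e$-edge. The top of each column has received at most one new edge, and that is an outgoing $x$-edge. The word $xrx^{-1}$ is reduced, as is $r$. At the junction within a cap there are just an incoming $x$-edge, an outgoing $x$-edge and an outgoing $y$-edge.

Now $g=x^h(xrx^{-1})x^{-h}$ labels a path in $C$ from $v_i$ to $o_i$. For $z\in\Omega$, it labels closed paths in $C$ at both $z$ and $z'$. So the commutator $[e,g]=ege^{-1}g^{-1}$ can be read in two ways.

- At $z\in\Omega$, it labels a closed path lying in $C$.
- At $v_i$, it labels the closed path which crosses $\alpha_i$, follows $g$ to $o_i$, crosses $\beta_i$ backwards, and returns along $g$.

By $(*)$, each word $u_p[e,g]u_p^{-1}$ therefore labels a closed path at every $v_i$ and every $o_i$. This path lies in $C$ except when it starts at $v_i$ and $p=p_i$. In a folded graph, freely reducing the label of a path only removes backtracking. Hence $W$, and so also $s$, labels a closed path at each of these $2n$ vertices. Attach an $s$-cell at each of them, and call the resulting immersed complex $Y$.

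We have added $2n$ edges and $2n$ cells to $C$, so $\chi(Y)=1$. Shrinking $C$ to a point gives a presentation of $\pi_1Y$ on the generators $\alpha_i,\beta_i$. The cells at $o_i$ and at $v_i$ give, respectively,
$$\beta_i=1,\qquad \alpha_i=\alpha_{i+1}\beta_{i+1}^{-1}.$$
Thus $\pi_1Y\cong\mathbb Z$. The connected $m$-fold cover of $Y$ also immerses in $X_U$. It has Euler characteristic $m$ and infinite cyclic fundamental group. $\square$

## §3. Other Recognition Problems.

Any property which holds in case (a) of Theorem I and fails in case (b) is undecidable. We discuss three such properties.

A 2-complex $X$ is *diagrammatically reducible* if no combinatorial map from a 2-sphere to $X$ is locally injective away from the vertices. Diagrammatically reducible complexes are aspherical [Ge].

Following [H-W], $X$ is *slim* if the edges of its universal cover carry a $\pi_1X$-invariant preorder with two properties. First, the boundary of each 2-cell $R$ has a unique strictly maximal edge $e_R$, which it crosses once. Second, $e_R\prec e_{R'}$ whenever $e_R$ lies on a 2-cell $R'\ne R$. Helfer and Wise prove that torsion-free one-relator complexes are slim, and that slim complexes have contracting nonpositive immersions.

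Finally, for a finite connected folded graph $\Gamma$ and a word $w$, let $N_w(\Gamma)$ be the number of vertices at which $w$ labels a closed path. If $w$ is nonempty, cyclically reduced and not a proper power, then $N_w(\Gamma)\le b_1(\Gamma)$ by [H-W] or [L-W]. This applies to $r$, and also to $s$, whose exponent sum in $e$ is $-1$. We ask whether the inequality survives when the two counts are added.

**Theorem III.** *For a list $U$, the following are equivalent.*

1. *$U$ is not null.*
2. *$X_U$ is diagrammatically reducible.*
3. *$X_U$ is slim.*
4. *$N_r(\Gamma)+N_s(\Gamma)\le b_1(\Gamma)$ for every finite connected folded graph $\Gamma$.*

*Hence each of the last three properties is undecidable for presentations with three generators and two relators.*

*Proof.* Attaching all possible $r$-cells and $s$-cells to $\Gamma$ gives an immersed complex with Euler characteristic $1-b_1(\Gamma)+N_r(\Gamma)+N_s(\Gamma)$. So (4) says that $X_U$ has weak nonpositive immersions, and by Theorem II it is equivalent to (1).

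Suppose that $U$ is null. The complex $Y$ constructed in §2 is not aspherical, because $\pi_1Y\cong\mathbb Z$ and $\chi(Y)=1$. Some map from a sphere to $Y$ is therefore locally injective away from the vertices, and so is its composite with $Y\to X_U$. Thus (2) fails. Since $X_U$ does not have contracting nonpositive immersions, (3) fails too.

Now suppose that $U$ is not null, and that a map $S^2\to X_U$ violates (2). Fold the 1-skeleton and identify duplicate 2-cells. This factors the map as $S^2\to Y\to X_U$, where the first map is surjective and $\pi_1$-surjective and the second is an immersion. Then $Y$ is simply connected, so $\chi(Y)>0$, and $Y$ collapses to a point by Theorem II. On the other hand, the two sides of each edge of $S^2$ have different images in $Y$, so $Y$ has 2-cells but no free edge. This contradiction proves (2).

For (3), note that the universal cover of $X_U$ is obtained from $\widetilde T$ by adding an $e$-loop $e_\gamma$ and an $s$-cell at each $\gamma\in G$. The cell crosses $e_\gamma$ once, and its other edges are the loops $e_{\gamma u_p}$ and edges of $\widetilde T$. Keep a slim preorder on $\widetilde T$ and place all its edges strictly below all the $e$-loops. Declare $e_{\gamma w}\preceq e_\gamma$ for every product $w$ of the $u_p$, including the empty one. Since $U$ is not null, $e_{\gamma u_p}\prec e_\gamma$. Both requirements of slimness follow, with $e_\gamma$ as the maximal edge of the $s$-cell at $\gamma$. $\square$

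Theorem I also limits the possible tests for nonpositive immersions. The gap found in [B-M] for the test $\rho_+\le0$ must occur for every sufficient condition which can be verified by a finite computation.

**Theorem IV.** *Let $\mathcal C$ be a recursively enumerable class of finite 2-complexes, each having nonpositive immersions in one of the four senses. Then infinitely many two-relator complexes with collapsing nonpositive immersions lie outside $\mathcal C$.*

*Proof.* No $X_n$ of type (b) lies in $\mathcal C$. If $\mathcal C$ omitted only finitely many of the complexes of type (a), the set of $n$ of type (a) would be recursively enumerable. Its complement is also recursively enumerable, so it would be recursive, contrary to Theorem I. $\square$

All our groups contain $\mathbb Z^2$, and these examples say nothing about the recognition of *negative* immersions.

## §4. Appendix
## The Identity Problem

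We prove the Identity Problem Theorem. The encoding of a computation by two regular languages is that of Aalbersberg and Hoogeboom [A-H], which was applied to groups in [L-S]. Recording the states of an automaton by free letters is also a standard device; see [L-S] and [B-P].

We use the following result of Conway [C]. *There is no algorithm which, given a positive integer $m$ and a function $f$ from the positive integers to themselves with $f(n)/n$ periodic, decides whether $f^t(m)=1$ for some $t\ge0$.* Such a function is specified by a period $N$ and the values $f(1),\ldots,f(N)$. For $1\le j\le N$ and $i\ge0$ we have
$$f(j+Ni)=f(j)+iD_j,$$
where $D_j=Nf(j)/j$ is a positive integer. It suffices to construct from $(f,m)$ a list which is null exactly when the orbit of $m$ reaches $1$.

Let
$$Q=\langle a,b,c,d;\ [a,b],[b,c],[c,d]\rangle ,$$
and consider the regular languages of nonempty positive words
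$$L=\bigl(a(bc)^*d\bigr)^+,\qquad 
M=b^m\,ad\,\Bigl(\,\bigcup_{j=1}^N c^jb^{f(j)}\bigl(c^Nb^{D_j}\bigr)^*ad\Bigr)^{*}c .$$
Since $a(bc)^jd=b^j\,ad\,c^j$ in $Q$, the elements represented by $L$ are
$$b^{j_0}\,ad\;c^{j_0}b^{j_1}\,ad\;c^{j_1}b^{j_2}\cdots b^{j_t}\,ad\;c^{j_t}\qquad(t\ge0,\ j_i\ge0),$$
and those represented by $M$ are
$$b^{m}\,ad\;c^{l_0}b^{f(l_0)}\,ad\cdots c^{l_{t'-1}}b^{f(l_{t'-1})}\,ad\;c\qquad(t'\ge0,\ l_i\ge1).$$

Suppose that two such elements are equal. Killing $b$ and $d$ maps $Q$ onto the free group on $a,c$. This gives $t=t'$, $j_i=l_i$ for $i<t$, and $j_t=1$. Killing $a$ and $c$ gives $j_0=m$ and $j_{i+1}=f(l_i)$. Hence $f^t(m)=1$. Conversely, if $f^t(m)=1$, then taking $j_i=l_i=f^i(m)$ makes the two displayed words identical. So the orbit reaches $1$ if and only if some word of $LM^{-1}$ is trivial in $Q$.

Take two copies $Q_1,Q_2$ of $Q$, with corresponding languages $L_1,M_1,L_2,M_2$. For each of
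$$L_1,\quad M_1^{-1},\quad L_2,\quad M_2^{-1}$$
construct a nondeterministic finite automaton whose edges are labelled by single letters occurring in that language. We may assume that it has one initial state, with no incoming edge, and one distinct final state, with no outgoing edge. Arrange the four automata cyclically in the order shown, and identify the final state of each with the initial state of the next. Call the resulting directed graph $\Delta$.

A nonempty closed directed path in $\Delta$ which avoids the four junctions stays in one automaton. Its label is a positive word or the inverse of one, and so is nontrivial in $Q_1*Q_2$. Any other nonempty closed directed path runs around the whole cycle of automata. Up to cyclic permutation, its label is an alternating product of words from $L_1M_1^{-1}$ and $L_2M_2^{-1}$. Such a product can be trivial only if one of its factors is trivial. Conversely, a trivial word of $LM^{-1}$, used in both copies, gives a closed path with trivial label. Thus the orbit reaches $1$ if and only if $\Delta$ has a nonempty closed directed path with trivial label.

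Introduce a letter $z_q$ for each vertex $q$ of $\Delta$, let $F$ be the free group on these letters, and put $P=Q_1*Q_2*F$. For each edge from $q$ to $q'$ with label $\ell$, take the element
$$z_q\,\ell\,z_{q'}^{-1}.$$
These elements are nontrivial, and different triples $(q,\ell,q')$ give different elements. A closed directed path with trivial label gives a product of them equal to $1$.

For the converse, take any nonempty product of them, and divide the corresponding sequence of edges into maximal directed paths. The product becomes
$$\prod_j z_{q_j}\,w_j\,z_{q_j'}^{-1},\qquad q_j'\ne q_{j+1},$$
where $w_j$ labels the $j$-th path. Suppose that none of these paths is closed with trivial label, and delete those $w_j$ which are trivial in $Q_1*Q_2$. No letter $z_q$ is then adjacent to its inverse, and the remaining $w_j$ are separated by nonempty reduced words in $F$. By the normal form theorem for free products, the product is nontrivial.

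It remains to place $P$ inside some $A_h$. Send the generators of $Q_1$ to $a_0,\ldots,a_3$, those of $Q_2$ to $a_5,\ldots,a_8$, and the letters $z_q$ to $a_{10},a_{12},a_{14},\ldots$. Choose $h$ larger than all the subscripts used. Killing the unused generators of $A_h$ gives a left inverse to this map, so it is an embedding. The images of the elements $z_q\ell z_{q'}^{-1}$ form the required list. Running through all pairs $(f,m)$ gives the sequence $U_n$. $\square$
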